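# The exact cardinality bound for the information bottleneck

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a source with $n$ letters, $n+1$ letters suffice for an optimal information bottleneck representation. Benger, Asoodeh and Chen showed that $n+1$ can be necessary when $n\ge3$ and the target also has $n$ letters. We determine the sharp bound for every target size $m$: it is $n$ if $\min(n,m)=2$, and $n+1$ otherwise. For every source with $n\ge3$ letters, some ternary target forces $n+1$ letters. For binary targets we also prove a sharp bound that depends only on the trade-off parameter and holds even for continuous sources. No such bound exists for ternary targets.

## 1. Introduction

Let $X$ have law $P$, let $Y$ take values in an $m$-letter alphabet, and put $W_x=P_{Y|X=x}$. Unless stated otherwise, $X$ has $n$ letters, all of positive probability. Logarithms are natural, and $h$ and $d$ denote binary entropy and binary divergence.

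A *representation* is a random variable $T$ such that $Y-X-T$ is a Markov chain. The information bottleneck function [1] is
$$\mathrm{IB}(R)=\max\{I(Y;T): I(X;T)\le R\}.$$
It is concave and nondecreasing. Let $\kappa(R)$ be the least number of letters of a maximizer. Let $N(n,m)$ be the largest value of $\kappa(R)$ over all $P$, $W$ and $R$.

For $\beta>0$, call $T$ *$\beta$-optimal* if it minimizes $I(X;T)-\beta I(Y;T)$. We identify a representation with the law of its posterior $\pi=P_{X|T}$, so letters with equal posteriors are merged. Every law with mean $P$ occurs, and
$$I(X;T)=\mathbb E\,D(\pi\|P),\qquad H(Y|T)=\mathbb E\,H(\pi W),$$
$$I(X;Y)-I(Y;T)=\mathbb E\,D(W_X\|P_{Y|T}).\tag{1}$$

### Best previous results

- Witsenhausen and Wyner [2] proved $N(n,m)\le n+1$.
- Harremoës and Tishby [3] showed that some $\beta$-optimal representation has at most $n$ letters. This does not cover rates inside a linear segment of IB.
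- Benger, Asoodeh and Chen [4] proved $N(n,n)=n+1$ for $n\ge3$. For a uniform source and a nontrivial Hamming channel, they showed that $\kappa(R)=n+1$ on an interval $(0,R_c)$.
- Tang and Chen [5] proved $N(2,m)=2$. They left open for which sources with $n\ge3$ letters the bound $n$ holds.
- For binary $Y$, the best bound was $k+1$, where $k\le n$ is the number of distinct values of $\Pr(Y=1|X)$. It follows from an argument of Tang and Han [6], as noted in [5].
- Hirche and Winter [7] gave bounds independent of $n$ for *approximately* optimal representations.

These results leave $N(n,m)$ undetermined whenever $2\le m<n$.

### New results

**Theorem 1.** For all $n,m\ge2$,
$$N(n,m)=\begin{cases}n,&\min(n,m)=2,\\ n+1,&\min(n,m)\ge3.\end{cases}$$
The maximum is unchanged if the $n$-letter source $P$ is prescribed. It is also unchanged if instead the rate $R\in(0,\log n)$ is prescribed.

**Theorem 2 (small targets force $n+1$ letters).** Let $n\ge3$.

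**(a)** Let $P$ be any $n$-letter source and let $m\ge3$. Let $G$ be a set of source letters with $2\le|G|<\min(n,m)$, and put $\rho=P(\cdot\,|G)$. For every compact interval
$$J\subset\big(H(X)-P(G)H(\rho),\ H(X)\big),$$
there is a nonempty open set of channels with $m$ outputs such that $\kappa(R)=n+1$ for all $R\in J$. In particular, the channel can be taken strictly positive.

**(b)** For every $R_c\in(0,\log2)$ there are an $n$-letter source and a channel with four outputs such that $\kappa(R)=n+1$ for all $R\in(0,R_c]$.

Part (b) obtains the small-rate conclusion of [4] with four target letters in place of $n$.

**Theorem 3 (binary targets).** Let $Y$ be binary and let $X$ take values in any standard Borel space. Put $w=\Pr(Y=1|X)$, and let $k\le\infty$ be the size of the support of its law. Call $\beta$ *exceptional* if $\beta=k-1$ and the law of $\beta w$ is a mixture of $\mathrm{Binomial}(\beta,q)$ laws.

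**(a)** If $\beta$ is not exceptional, the $\beta$-optimal representation is unique and has at most $\min\{k,\lceil\beta\rceil\}$ letters.

**(b)** For every $\beta$ and every $\beta$-optimal $T$, the pair $(I(X;T),I(Y;T))$ is attained with at most $\min\{k,\lfloor\beta\rfloor+1\}$ letters.

**(c)** Part (a) is sharp. Whenever $2\le K\le\lceil\beta\rceil$, some $K$-letter source with a binary target has a unique $\beta$-optimal representation, and it has $K$ letters.

**Corollary 4.** Let $X$ be finite and $Y$ binary. Then $\kappa(R)\le k$ for every $R$. If $\delta=I(X;Y)-\mathrm{IB}(R)>0$, then also
$$\kappa(R)\le1+\frac2\delta\log\Big\lceil\frac2\delta\Big\rceil .$$
Moreover, IB is strictly concave on $[0,H(w)]$ unless $\beta=k-1$ is exceptional.

**Theorem 5 (no such bounds for ternary targets).** For every $M\ge2$ there are a source with $3M+3$ letters and a ternary target for which every $2$-optimal representation has more than $M$ letters. At some rate $R$ we have both $\kappa(R)>M$ and $I(X;Y)-\mathrm{IB}(R)>1/100$.

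## 2. Tools

We use four classical facts.

**(D) Zero counting** [8, Part V]. A nonzero sum $\sum c_jz^{s_j}$ with real exponents has at most as many positive zeros, with multiplicity, as there are sign changes in its coefficients ordered by exponent. A nonzero sum $\sum p_i(s)z_i^s$, with polynomials $p_i$ and distinct $z_i>0$, has fewer than $\sum(1+\deg p_i)$ real zeros.

**(Q) Gaussian quadrature** [9, Ch. II, the lower principal representation]. Let $\mathcal U$ be a $2\ell$-dimensional space of continuous functions on $[a,b]$ whose nonzero members have fewer than $2\ell$ zeros. Consider a finite positive measure on $[a,b]$ whose support has more than $\ell$ points. Then some positive measure with exactly $\ell$ atoms, all in $(a,b)$, has the same integrals on $\mathcal U$.

**(F) Fenchel–Eggleston** [10]. Every point in the convex hull of a compact connected subset of $\mathbb R^j$ is a convex combination of at most $j$ of its points.

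**(M) Poincaré–Miranda** [11]. Continuous functions $f_1,\dots,f_j$ on a box in $\mathbb R^j$ have a common zero if each $f_i$ has opposite signs on the two faces perpendicular to the $i$-th axis.

**Lemma 6.** (i) If $T$ is $\beta$-optimal and $R=I(X;T)$, then $T$ is a maximizer at $R$, and every maximizer at $R$ is $\beta$-optimal and has rate exactly $R$.

(ii) If $1/\beta$ is a supergradient of IB at $R$, then every maximizer at $R$ is $\beta$-optimal.

*Proof.* (i) If $I(X;T')\le R$ and $I(Y;T')\ge I(Y;T)$, then $\beta$-optimality of $T$ forces equality in both. (ii) Every $T'$ satisfies $I(X;T')-\beta I(Y;T')\ge R-\beta\,\mathrm{IB}(R)$, and a maximizer satisfies the reverse inequality. ∎

The next lemma is the standard duality for rate–distortion and mixture-likelihood problems; compare [3, 12]. Here $X$ may be any standard Borel variable. Fix $\beta>0$. For a law $q$ on the target alphabet, put
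$$L_q(x)=\prod_y q_y^{\beta W_x(y)}\in[0,1],\qquad 0^0=1 .$$
For a positive function $\alpha$ bounded away from zero, put
$$F(q)=\mathbb E[\alpha(X)L_q(X)],\qquad \pi_q=\alpha L_qP .$$
If $F(q)=1$, call $q$ a *contact point* and $\pi_q$ a *contact posterior*. Call $\alpha$ a *certificate* if $F\le1$ everywhere and $P$ is a mixture of contact posteriors. Taking $q$ uniform then gives $\mathbb E\alpha\le m^\beta$.

**Lemma 7.** A certificate exists. For any certificate, $\pi_qW=q$ at every contact point, and $T$ is $\beta$-optimal if and only if its posterior is almost surely a contact posterior.

*Proof.* For a probability measure $\nu$ on the simplex, put $f_\nu=\int L_q\,d\nu(q)\le1$. By Fatou's lemma, $\mathbb E\log f_\nu$ is weakly upper semicontinuous in $\nu$. It therefore has a maximizer $\nu$, with value at least $-\beta\log m$. Comparing $\nu$ with its mixture with a point mass at $q$ gives
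$$\mathbb E\big[\varepsilon^{-1}\log\big(1+\varepsilon(L_q/f_\nu-1)\big)\big]\le0 .$$
For $\varepsilon\le1/2$ the integrand is at least $-2\log2$, and it increases to $L_q/f_\nu-1$ as $\varepsilon\downarrow0$. So $\alpha=1/f_\nu$ gives $F\le1$. Since $\int F\,d\nu=1$ and $\int\pi_q\,d\nu=P$, it is a certificate.

Now take any certificate. If $q$ is a contact point and $q'=\pi_qW$, Jensen's inequality gives
$$1\ge F(q')\ge\mathbb E_{\pi_q}[L_{q'}/L_q]\ge e^{\beta D(q'\|q)}.$$
Hence $q'=q$, and consequently $D(\pi_q\|P)+\beta H(\pi_qW)=\mathbb E_{\pi_q}\log\alpha$.

For any $\pi$ with $D(\pi\|P)<\infty$, put $q=\pi W$. Then $\mathbb E_\pi\log L_q=-\beta H(q)$, so
$$D(\pi\|P)+\beta H(\pi W)-\mathbb E_\pi\log\alpha=D\big(\pi\,\|\,\pi_q/F(q)\big)-\log F(q)\ge0 .$$
Equality forces $\pi$ to be a contact posterior. Averaging gives $I(X;T)+\beta H(Y|T)\ge\mathbb E\log\alpha$, with equality exactly when almost all posteriors are contact posteriors. The right side is finite, and equality is attained by the definition of a certificate. ∎

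We construct all our examples as follows.

**Recipe.** Choose $W$ and coefficients $c_x>0$ such that $F(q)=\sum_xc_xL_q(x)\le1$. The contact posteriors $\pi_q(x)=c_xL_q(x)$ do not involve $P$. Any full-support mixture $P$ of them has the certificate $\alpha(x)=c_x/P(x)$.

## 3. Binary targets

Counting zeros of a dual function is a classical method for mixture likelihoods [12, 13]. Polyanskiy and Wu [14] used it to obtain bounds far below the number of data points. Here we combine it with quadrature. The equality case of Descartes' rule then forces the quadrature nodes to be more than one unit apart.

**Lemma 8.** Let $\mu$ be a finite positive measure on $[0,\beta]$, and suppose that
$$F(q)=\int q^s(1-q)^{\beta-s}\,d\mu(s)\le1\qquad(0\le q\le1).$$
If $F\equiv1$, then $\beta$ is an integer and $\mu$ consists of the masses $\binom\beta j$ at $j=0,\dots,\beta$.

Otherwise $C=\{F=1\}$ has at most $\min\{|\operatorname{supp}\mu|,\lceil\beta\rceil\}$ points, and the functions $s\mapsto q^s(1-q)^{\beta-s}$, $q\in C$, are linearly independent in $L^1(\mu)$.

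*Proof.* With $z=q/(1-q)$ we have $F=(1+z)^{-\beta}\int z^s\,d\mu$. Also $F(0)=\mu\{0\}$ and $F(1)=\mu\{\beta\}$.

If $F\equiv1$, the entire function $\int e^{s\theta}d\mu$ equals $(1+e^\theta)^\beta$ on $|\operatorname{Im}\theta|<\pi$. Its zero at $i\pi$ has order $\beta$, so $\beta$ is an integer. Uniqueness of Laplace transforms then identifies $\mu$.

Now let $F\not\equiv1$. The claims are trivial if $|C|\le1$. Choose $K\ge2$ points $q_1<\dots<q_K$ of $C$, of which $\ell$ lie in $(0,1)$.

*Step 1: endpoints.* If $F(0)=1$, then
$$\int_{(0,1)}z^{s-1}d\mu\le\frac{(1+z)^\beta-1}z .$$
The right side stays bounded as $z\downarrow0$, so $\mu((0,1))=0$. Symmetrically, $F(1)=1$ implies $\mu((\beta-1,\beta))=0$.

Obtain $\mu'$ from $\mu$ by removing the unit atom at $0$ if $q_1=0$, and the unit atom at $\beta$ if $q_K=1$. Then $\mu'$ is supported in $[a,b]$, where
$$a=\mathbf 1\{q_1=0\},\qquad b=\beta-\mathbf 1\{q_K=1\}.$$
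The removed atoms lie outside $[a,b]$.

*Step 2: quadrature.* If $|\operatorname{supp}\mu'|\le\ell$, put $\tilde\mu=\mu$. Otherwise obtain $\tilde\mu$ from $\mu$ by replacing the part $\mu'$ with its $\ell$-point quadrature (Q), or with zero if $\ell=0$. Here $\mathcal U$ is spanned by $z_i^s$ and $sz_i^s$, where $z_i=q_i/(1-q_i)$ runs over the interior points. This space qualifies by (D).

The measure $\tilde\mu$ has $K'\le K$ atoms $s_1<\dots<s_{K'}$, with masses $c_j>0$. Its function $\tilde F$ equals $1$ at every $q_i$ and has zero derivative at the interior $q_i$. If $q_1=0$, then $\tilde\mu((0,1))=0$.

Moreover, $\tilde F\not\equiv1$. This is clear if $\tilde\mu=\mu$. In the other case the integer $a\in[0,\beta]$ is not an atom of $\tilde\mu$, so $\tilde\mu$ is not the binomial measure.

*Step 3: sign changes.* We have
$$z(1+z)^{\beta+1}\frac{d\tilde F}{dz}=\sum_{j=1}^{K'}c_j\big(s_jz^{s_j}-(\beta-s_j)z^{s_j+1}\big).\tag2$$
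This nonzero function has at least $\ell+K-1$ positive zeros: the $\ell$ interior points, and $K-1$ more from Rolle's theorem. Each chosen endpoint makes one term vanish, so there are at most $2K'-(K-\ell)\le K+\ell$ terms. By (D), $K'=K$, and there are exactly $K+\ell$ nonzero terms, with distinct exponents and alternating signs. In particular $|\operatorname{supp}\mu|\ge K$ and $|\operatorname{supp}\mu'|\ge\ell$.

If $q_1>0$, the lowest term is the positive term $z^{s_1}$. If $q_1=0$, then $s_1=0$ and $s_2\ge1$, so the lowest term is the negative term $z^{s_1+1}$. In both cases alternation forces
$$s_1+1<s_2<s_2+1<s_3<\dots<s_K .$$
Hence $\beta\ge s_K-s_1>K-1$, that is, $K\le\lceil\beta\rceil$.

*Step 4: independence.* Since $C$ is finite, we may take the $q_i$ to be all of $C$. The functions belonging to endpoints are the indicators of the removed atoms. A linear relation therefore restricts on $\operatorname{supp}\mu'$ to an $\ell$-term exponential sum with at least $\ell$ zeros. Its coefficients vanish by (D). Evaluating at the removed atoms shows that the other coefficients vanish too. ∎

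### Proof of Theorem 3(a) and (b)

Take a certificate $\alpha$, and let $\mu$ be the image of $\alpha P$ under $\beta w$. Identifying $q$ with its mass at $1$, the function $F$ is that of Lemma 8, and $|\operatorname{supp}\mu|=k$.

If $F\not\equiv1$, there are at most $\min\{k,\lceil\beta\rceil\}$ contact posteriors, and they are linearly independent. So $P$ is a mixture of them in exactly one way, and Lemma 7 gives the conclusions of (a) and (b).

If $F\equiv1$, then $k=\beta+1$, and $\beta w$ is $\mathrm{Binomial}(\beta,q)$ under $\pi_q$. Thus $\beta$ is exceptional, and only (b) remains. A $\beta$-optimal $T$ is a mixture of the $\pi_q$ with some mixing law $\nu$. Apply (F) to the curve
$$q\mapsto(q,q^2,\dots,q^\beta,h(q)).$$
This gives a law $\nu'$ with at most $\beta+1$ atoms and the same integrals of these functions. Since $L_q(x)$ is a polynomial in $q$ of degree $\beta$, we still have $\int\pi_q\,d\nu'=P$. The new representation is $\beta$-optimal and has the same $H(Y|T)$, hence also the same $I(X;T)$. ∎

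### Proof of Theorem 3(c)

We use the Gauss rule of the Krawtchouk recurrence with a real parameter $\beta$. The functions $\phi_j(\theta)=\cosh^{\beta-j}\theta\,\sinh^j\theta$ satisfy
$$\phi_j'=j\phi_{j-1}+(\beta-j)\phi_{j+1}.$$
Let $A$ be the matrix indexed by $0,\dots,K-1$ whose nonzero entries are $A_{j,j-1}=j$ and $A_{j,j+1}=\beta-j$. A nearest-neighbour walk from $0$ to $0$ of length less than $2K$ never reaches $K$. Hence $\phi_0^{(l)}(0)=(A^l)_{00}$ for $l<2K$.

Because $\beta>K-1$, the matrix $A$ is diagonally similar to a symmetric tridiagonal matrix with positive off-diagonal entries. Its eigenvalues $\xi_1,\dots,\xi_K$ are therefore real and distinct, and
$$\phi_0^{(l)}(0)=\sum_jb_j\xi_j^l\quad(0\le l<2K),\qquad\text{with all }b_j>0 .$$
Also $A$ is nonnegative and irreducible. Its row sums equal $\beta$, except the last, which is $K-1<\beta$. By Perron–Frobenius, $|\xi_j|<\beta$.

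Put $E(\theta)=\sum_jb_je^{\xi_j\theta}-\cosh^\beta\theta$. Consider its $2K$ divided differences on the initial segments of the list
$$\eta,\ \eta,\ 2\eta,\ 2\eta,\ \dots,\ K\eta,\ K\eta .$$
They are smooth functions of $(b,\xi,\eta)$. At $\eta=0$ they equal $E^{(l)}(0)/l!=0$. Their Jacobian in $(b,\xi)$ there is a confluent Vandermonde matrix with rescaled rows and columns, so it is invertible. By the implicit function theorem, for small $\eta>0$ we can perturb $(b,\xi)$ so that $E=E'=0$ at $\eta,\dots,K\eta$. The $b_j$ stay positive, and the $\xi_j$ stay distinct and inside $(-\beta,\beta)$.

Put $s_j=(\beta+\xi_j)/2\in(0,\beta)$, $c_j=2^\beta b_j$ and $q=e^\theta/(2\cosh\theta)$. Then
$$F(q)=\sum_jc_jq^{s_j}(1-q)^{\beta-s_j}=1+\frac{E(\theta)}{\cosh^\beta\theta}.$$
So $F=1$ and $F'=0$ at $K$ points, and Rolle's theorem gives $K-1$ critical points between them. By (2) and (D), these are all the critical points, and all are simple. Since $F(0)=0$, the function increases first. The $K$ points are therefore its maxima, and $F\le1$.

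Apply the Recipe with $W_j(1)=s_j/\beta$, taking $P$ to be the average of the $K$ contact posteriors. By Lemmas 7 and 8, this mixture is the only $\beta$-optimal representation. ∎

### Proof of Corollary 4

For $R=0$ use a constant, and for $R\ge H(w)$ use $T=w$. Let $0<R<H(w)$. By (1), $I(Y;T)=I(X;Y)$ would make $w$ a function of $T$ and force $I(X;T)\ge H(w)$. So $\delta>0$, and IB has a supergradient $1/\beta>0$ at $R$. Lemma 6 and Theorem 3(b) give $\kappa(R)\le\min\{k,\beta+1\}$.

To bound $\beta$, divide $[0,1]$ into $\ell=\lceil2/\delta\rceil$ equal cells, and let $U$ be the midpoint of the cell containing $w$. Then
$$I(X;Y)-I(Y;U)\le\mathbb E\,d(w\|U)\le\mathbb E\,\frac{(w-U)^2}{U(1-U)}\le\frac1\ell\le\frac\delta2 .$$
Comparing a maximizer, which is $\beta$-optimal, with $U$ gives $\beta\delta\le\log\ell+\beta\delta/2$. Hence $\beta\le(2/\delta)\log\ell$.

Finally, a linear segment of IB in $[0,H(w)]$ has a positive slope $1/\beta$. It yields distinct $\beta$-optimal representations, so $\beta$ is exceptional. ∎

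## 4. Forcing $n+1$ letters

### The construction

Let $G=\{1,\dots,r\}$ with $2\le r<n$, and let $\rho$ be a positive law on $G$. Write $e_x$ for the point mass at $x$.

Let $V$ be the simplex of laws on a finite set with a distinguished letter $*$. Form the target alphabet by splitting $*$ into $r$ letters. A law on this alphabet is written $q=(v,u)$, where $v\in V$ and $u$ is the conditional law on the $r$ new letters.

The parameters are $\beta$, which will be large, $\gamma\in[1,2]$, and $a_x\in[1/2,2]$ for $x\notin G$. Put $a_i=1$ for $i\in G$. Choose interior points $v_0$ and $v_x$ $(x\notin G)$ of $V$ with
$$v_0(*)=\gamma/\beta,\qquad t_x:=v_x(*)\ge1/2 .$$
They may depend on $\beta$, and $v_0$ depends continuously on $\gamma$. We require them to converge to distinct limits as $\beta\to\infty$, uniformly in $\gamma$. Let $V_0$ and $V_x$ be the closed Voronoi cells of those limits. Define
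$$W_i=(v_0,e_i)\quad(i\in G),\qquad W_x=(v_x,\rho)\quad(x\notin G).$$

Use the coefficients $c_x=a_xe^{\beta H(W_x)}$, so that $c_xL_q(x)=a_xe^{-\beta D(W_x\|q)}$. The chain rule gives
$$F(v,u)=A(v)g(u)+\sum_{x\notin G}B_x(v)\,e^{-\beta t_xD(\rho\|u)},\tag3$$
where
$$A(v)=e^{-\beta D(v_0\|v)}\le1,\qquad g(u)=\sum_{i\in G}u_i^\gamma\le1,\qquad B_x(v)=a_xe^{-\beta D(v_x\|v)} .$$
By Pinsker's inequality there is $c>0$ such that, uniformly in the parameters,
$$A=O(e^{-c\beta})\text{ on each }V_x,\qquad B_x=O(e^{-c\beta})\text{ on each }V_j,\ j\ne x.\tag4$$

**Proposition 9.** For all large $\beta$ one can choose $\gamma>1$ and $(a_x)$ so that $F\le1$ and the contact posteriors form $n+1$ nonempty classes:

- $\mathcal C_i=\{e_i\}$ for $i\in G$;
- $\mathcal C_x$ for $x\notin G$, whose members are $e_x+O(e^{-c\beta})$;
- $\mathcal C_0$, whose members converge uniformly to $\rho$ as $\beta\to\infty$.

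Moreover, $\gamma\to1$.

*Proof. Step 1: equal heights.* The set $S=\{u:D(\rho\|u)\le1\}$ is compact and contains no vertex. Put $M_j=\max_{V_j\times S}F$, a continuous function of $(\gamma,a)$. For large $\beta$:

- if $\gamma=1$, then $M_0\ge F(v_0,\rho)=1+\sum_xB_x(v_0)>1$;
- if $\gamma=2$, then $M_0\le\max_S\sum_iu_i^2+o(1)<1$;
- if $a_x=2$, then $M_x\ge F(v_x,\rho)\ge2$;
- if $a_x=1/2$, then $M_x\le1/2+o(1)<1$.

By (M), we can choose the parameters so that every $M_j$ equals $1$. Then $\gamma>1$, and $F\le1$ on $V\times S$.

*Step 2: the global bound.* Write $D=D(\rho\|u)$ and $E=e^{-\beta D/2}$. From $F(v,\rho)\le1$ we get $\sum_xB_x\le1-Ag(\rho)$. Therefore
$$F(v,u)\le(1-A)E+A\big[g(u)+(1-g(\rho))E\big].\tag5$$
Put $\eta=(\beta\rho_{\min}/2-1)^{-1}$, which lies in $(0,1)$ for large $\beta$. We claim that $F(v,u)<1$ whenever $u$ is not a vertex and $D>\eta$. It suffices to show that the bracket in (5) is less than $1$.

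If $u$ is on the boundary, then $E=0$ and $g(u)<1$. If $u$ is interior, let $\theta=\min_iu_i/\rho_i\in(0,1)$. Then $u=\theta\rho+(1-\theta)u'$ for some law $u'$, so convexity gives
$$g(u)\le1-\theta(1-g(\rho)).$$
Using $\rho_i\log(\rho_i/u_i)\ge-u_i$ for all indices except one that attains $\theta$, we get $D\ge\rho_{\min}\log(1/\theta)-1$. Since $D>\eta$,
$$\log(1/\theta)\le(D+1)/\rho_{\min}<\beta D/2 .$$
Thus $E<\theta$. As $g(\rho)<1$, the claim follows.

At a vertex, $F(v,e_i)=A(v)$. This equals $1$ only at $v=v_0$, where the posterior is $e_i$. So $F\le1$ everywhere. All other contact points have $D\le\eta\to0$, and by Step 1 there is at least one over each cell $V_j$. Let $\mathcal C_j$ consist of the posteriors of those over $V_j$.

*Step 3: the posteriors.* A contact posterior is the list of the $n$ summands of $F$, so (4) gives the assertion about $\mathcal C_x$. At a contact point belonging to $\mathcal C_0$, (4) gives $Ag(u)\to1$. Hence $A\to1$ and $g(u)\to1$. Since $u\to\rho$, this forces $\gamma\to1$. Thus $Au_i^\gamma\to\rho_i$, uniformly over these contact points. ∎

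### Proof of Theorem 2(a)

Let $V$ be the simplex on two letters, and fix distinct $t_x\in(1/2,1)$. The channel uses $r+1\le m$ outputs.

Put $\Phi(\pi)=(\pi,H(\pi))\in\mathbb R^{n+1}$. A law on posteriors is a representation of rate $R$ exactly when
$$\mathbb E\,\Phi(\pi)=(P,\,H(X)-R).\tag6$$
The vectors $\Phi(\rho),\Phi(e_1),\dots,\Phi(e_n)$ form a basis. In it, the right side of (6) has coordinates
$$\lambda_0=\frac{H(X)-R}{H(\rho)},\qquad\lambda_x=P(x)-\lambda_0\rho(x).$$
For $R\in J$ we have $0<\lambda_0<P(G)$, so all coordinates are positive. By compactness of $J$, there are small disjoint balls around the basis vectors with the following property. Any choice of one vector from each ball is a basis in which the right side of (6) has positive coordinates, for all $R\in J$. For large $\beta$, each $\Phi(\mathcal C_j)$ lies in its ball.

Choosing one posterior from each class now gives a representation of any rate $R\in J$. By the Recipe and Lemma 7, it is $\beta$-optimal. By Lemmas 6 and 7, every maximizer at $R$ satisfies (6) and uses only contact posteriors.

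Given a maximizer, average $\Phi$ within each class, taking the centre of the ball for an unused class. The class probabilities are then the coordinates of (6) in a basis of the above kind. They are therefore all positive, and $\kappa(R)=n+1$.

It remains to prove openness. Let $\mathrm{IB}_n(R,W)$ be the optimum over encoders with $n$ letters. By compactness, it is upper semicontinuous in $(R,W)$. The function $\mathrm{IB}(R,W)$ is continuous for $R>0$, because it is concave in $R$ and $I(Y;T)=H(PW)-\mathbb EH(\pi W)$ is continuous in $W$ uniformly in $T$. So the set $\{\mathrm{IB}_n<\mathrm{IB}\}$ is open. It contains $J\times\{W\}$, and hence $J\times\mathcal O$ for some neighbourhood $\mathcal O$ of $W$ among channels with $m$ outputs. ∎

### Proof of Theorem 2(b)

Take $r=2$ and $\rho=(\frac12,\frac12)$, and let $V$ be the simplex on three letters. Then $m=4$. Write
$$v=\big(t,\ (1-t)b,\ (1-t)(1-b)\big),\qquad t=v(*).$$
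Let $v_0$ have $(t,b)=(\gamma/\beta,\frac12)$. Let $v_x$ have $(t,b)=(t_x,b_x)$, where the $b_x\in(0,1)$ are fixed and distinct, and
$$t_x=\frac34-\frac{d(b_x\|\frac12)}{4\log\beta}.$$
Apply Proposition 9.

*Step 1: $\mathcal C_0$ is a single point.* Write $u=(\frac{1+\omega}2,\frac{1-\omega}2)$. Then
$$g(u)=2^{1-\gamma}\sum_{j\ge0}\binom\gamma{2j}\omega^{2j}.$$
The coefficients are nonnegative for $\gamma\in[1,2]$, so $g$ is convex in $\omega^2$. Hence $g(u)\le1-(1-\omega^2)(1-g(\rho))$. For $\beta>4$ and $0<|\omega|<1$ we have $E=(1-\omega^2)^{\beta/4}<1-\omega^2$, so (5) gives $F<1$. The contact points belonging to $\mathcal C_0$ therefore have $u=\rho$.

They also satisfy $A\ge1-O(e^{-c\beta})$. By Pinsker's inequality, they lie in the ball $\|v-v_0\|\le\beta^{-3}$. On this ball every coordinate of $v$ is at least $1/(2\beta)$, and $v_0(y)/v(y)=1+O(\beta^{-2})$. So along $V$, the function $\log A$ has gradient $O(1/\beta)$ and Hessian
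$$-\beta\operatorname{diag}(v_0/v^2)\preceq-\tfrac\beta2 I .$$
Thus $A$ has Hessian at most $-\frac\beta4I$ for large $\beta$. The second derivatives of $B_x$ on the ball are $O(\beta^4e^{-c\beta})$, and $g(\rho)\ge\frac12$. Hence $F(\cdot,\rho)$ is strictly concave on the ball, and the contact point is unique.

*Step 2: the source.* Let $P$ be the unique member of $\mathcal C_0$. It has full support, so the Recipe applies. At its contact point $\beta t\to1$ and $b\to\frac12$, so
$$D(v_x\|v)=d(t_x\|t)+(1-t_x)\,d(b_x\|b)=\tfrac34\log\beta-h(\tfrac34)+o(1).$$
The main term does not depend on $x$. Therefore $P(x)/P(x')=e^{o(\beta)}$ for $x,x'\notin G$. We claim that for large $\beta$:

> $(\ast)$ For any $\sigma_x\in\operatorname{conv}\mathcal C_x$, $x=1,\dots,n$, the equation $P=\sum_x\lambda_x\sigma_x$ has a unique solution, and all $\lambda_x>0$.

Indeed, $\sigma_i=e_i$ for $i\in G$. The coordinates outside $G$ thus form a square system with matrix $I+O(e^{-c\beta})$. Its solution is
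$$\lambda_x=P(x)+O\Big(e^{-c\beta}\max_{x'\notin G}P(x')\Big)=P(x)(1+o(1))>0 .$$
The two remaining equations give $\lambda_1,\lambda_2\to\frac12$.

*Step 3: counting letters.* By $(\ast)$, there are $\beta$-optimal representations that avoid $\mathcal C_0$. Each has rate $H(P)-o(1)=\log2-o(1)>R_c$. Time-sharing one of them with the constant representation, whose posterior is $P$, gives a $\beta$-optimal representation of any rate $R\in(0,R_c]$.

A maximizer at such an $R$ is therefore $\beta$-optimal and has rate $R$. It gives the posterior $P$ positive probability because $R\le R_c$, and probability less than $1$ because $R>0$. After this letter is removed, the remaining posteriors still average to $P$. Apply $(\ast)$ to their class averages, taking any member of an unused class. It follows that all $n$ other classes are used, so $\kappa(R)=n+1$. ∎

## 5. Proofs of Theorems 1 and 5

### Proof of Theorem 1

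The upper bounds are [2] in general, [5] for $n=2$, and Corollary 4 for $m=2$.

For the lower bound $n$, take any $P$, a channel with distinct rows, and $R=H(X)$. By (1), a maximizer has $P_{Y|T}=W_X$ almost surely, so it has at least $n$ letters. Every $R\in(0,\log n)$ is the entropy of some $n$-letter source, so the rate may be prescribed instead.

For $n,m\ge3$ and prescribed $P$, apply Theorem 2(a) with $|G|=2$. For prescribed $R\in(0,\log n)$, start from an $n$-letter source of entropy $R$ and move it slightly towards the uniform law. Then $H(X)-P(G)H(\rho)<R<H(X)$, and Theorem 2(a) applies again. ∎

### Proof of Theorem 5

Put $a=q_1^{1/M}$ and $b=q_2^{1/M}$, and define
$$B=\sum_{j=1}^{M-1}a^jb^{M-j}-\frac{2M-3}4\,(a^M+b^M),\qquad F=(q_1+q_2+q_3)^2-\varepsilon(q_3-B)^2 .$$
Then $F$ is a linear combination of the $3M+3$ monomials
$$a^jb^{2M-j}\ \ (0\le j\le2M),\qquad q_3a^jb^{M-j}\ \ (0\le j\le M),\qquad q_3^2 .$$
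Each has total degree $2$ in $q$, so it equals $L_q(x)$ for $\beta=2$ and a suitable row $W_x$. Take these monomials as the source letters.

For small $\varepsilon\in(0,\frac12]$, all coefficients are positive. This is clear for the six monomials of $(q_1+q_2+q_3)^2$. For $0<j<M$, the coefficient of $q_3a^jb^{M-j}$ is $2\varepsilon$, and those of $a^jb^{2M-j}$ and $a^{2M-j}b^j$ are $\varepsilon(M-j-\frac12)$.

On the simplex $F\le1$, with equality exactly when $q_3=B$. The function $B$ is homogeneous of degree one in $(q_1,q_2)$, and $B=q_1/2$ when $q_1=q_2$. So each ratio $a/b$ near $1$ gives a contact point near $(\frac25,\frac25,\frac15)$. Choose $M+1$ such points with distinct ratios and with $q_3\in[\frac16,\frac14]$. Let $P$ be the average of their posteriors, and let $T$ be the corresponding representation. By the Recipe and Lemma 7, $T$ is $2$-optimal.

Let $\mu_j$ be the $P$-probability of the letter $a^jb^{2M-j}$ divided by its coefficient in $F$. Consider any $2$-optimal representation, with weights $\lambda_t$ on contact points with coordinates $(a_t,b_t)$. It satisfies
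$$(\mu_{i+j})_{0\le i,j\le M}=\sum_t\lambda_t\,z_tz_t^{\mathsf T},\qquad z_t=(a_t^ib_t^{M-i})_{i=0}^M .$$
For $T$, the right side has rank $M+1$ by Vandermonde's determinant. The left side depends only on $P$ and $F$, so every $2$-optimal representation has at least $M+1$ letters. By Lemma 6, $\kappa(R)>M$ at $R=I(X;T)$.

Finally, the letter $q_3^2$ has the row $(0,0,1)$ and posterior probability $(1-\varepsilon)q_3^2$. By (1),
$$I(X;Y)-\mathrm{IB}(R)\ge\mathbb E\Big[(1-\varepsilon)q_3^2\log\frac1{q_3}\Big]\ge\frac{\log4}{72}>\frac1{100}.\qquad∎$$

## 6. Remaining questions

Theorem 1 allows either the source or the rate to be prescribed. We do not know whether both can always be prescribed together. For $m\ge n\ge3$, Theorem 2(a) shows that they can when $h(\min_xP(x))<R<H(X)$. We also do not know whether three outputs suffice in Theorem 2(b) for every $n$.

## References

1. N. Tishby, F. Pereira and W. Bialek, The information bottleneck method, *Proc. 37th Allerton Conf.*, 1999.
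2. H. Witsenhausen and A. Wyner, A conditional entropy bound for a pair of discrete random variables, *IEEE Trans. Inf. Theory* 21 (1975).
3. P. Harremoës and N. Tishby, The information bottleneck revisited or how to choose a good distortion measure, *Proc. ISIT*, 2007.
4. E. Benger, S. Asoodeh and J. Chen, The cardinality bound on the information bottleneck representations is tight, arXiv:2305.07000, 2023.
5. D. Tang and J. Chen, On the cardinality of optimal representations in the binary-source information bottleneck, arXiv:2610.06627, 2026.
6. D. Tang and G. Han, Mutual information constrained Chernoff bottleneck, arXiv:2609.37994, 2026.
7. C. Hirche and A. Winter, An alphabet-size bound for the information bottleneck function, *Proc. ISIT*, 2020.
8. G. Pólya and G. Szegő, *Problems and Theorems in Analysis II*, Springer, 1976.
9. S. Karlin and W. Studden, *Tchebycheff Systems: With Applications in Analysis and Statistics*, Interscience, 1966.
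10. H. G. Eggleston, *Convexity*, Cambridge University Press, 1958.
11. W. Kulpa, The Poincaré–Miranda theorem, *Amer. Math. Monthly* 104 (1997).
12. B. Lindsay, The geometry of mixture likelihoods, Parts I and II, *Ann. Statist.* 11 (1983).
13. B. Lindsay and K. Roeder, Uniqueness of estimation and identifiability in mixture models, *Canad. J. Statist.* 21 (1993).
14. Y. Polyanskiy and Y. Wu, Self-regularizing property of nonparametric maximum likelihood estimator in mixture models, arXiv:2008.08244, 2020.
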